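\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newcommand{\R}{\mathbb{R}}

\title{On stresses in bipartite linklessly embeddable graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every bipartite linklessly embeddable graph is
$(3,3)$-stress free. This settles a conjecture of Kalai, Nevo and Novik.
The proof shows that a minimal counterexample has many $4$-cycles through
each vertex of degree at most $5$, and that these cycles force two linked
cycles in every embedding. As applications, bipartite linklessly
embeddable graphs are generically stress free in $\R^3$, and a generic
partial matrix whose pattern is linklessly embeddable has a complex
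completion of rank at most $3$.
\end{abstract}

\section{Introduction}\label{sec:intro}

A graph is \emph{linklessly embeddable} if it has a piecewise linear
embedding in $\R^3$ in which any two disjoint cycles have linking number
zero. Graphs in this paper are finite and simple. The linklessly
embeddable graphs form a minor-closed class, whose excluded minors include
$K_6$, $K_{3,3,1}$ and the graph $K_{4,4}^-$ obtained by deleting an edge
of $K_{4,4}$~\cite{sachs,rst}.

A graph $G$ is \emph{generically $d$-stress free} if, for a generic map
$P:V(G)\to\R^d$, the only function $\omega:E(G)\to\R$ with
$\sum_{u\in N(v)}\omega(uv)(P(u)-P(v))=0$ at every vertex $v$ is zero.
Gluck~\cite{gluck} established this property for planar graphs and $d=3$.
His theorem was extended by Nevo for $r\le6$, and by Albar and
Gon\c{c}alves for $r=7$.

\begin{thm}[Nevo, 2007,~\cite{nevo}; Albar and Gon\c{c}alves, 2013,~\cite{ag}]
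\label{th:nag}
Let $3\le r\le7$. A graph with no $K_r$-minor is generically
$(r-2)$-stress free.
\end{thm}

In particular, linklessly embeddable graphs are generically $4$-stress
free. Kalai, Nevo and Novik~\cite{knn} developed a parallel theory for
bipartite graphs. Given a bipartite graph $G$ and a \emph{placement}
$p:V(G)\to\R^k$, a \emph{$(k,k)$-stress} is a function
$\omega:E(G)\to\R$ that is \emph{in equilibrium} at every vertex $v$, in
the sense that
\[ \sum_{u\in N(v)}\omega(uv)\,p(u)=0 . \]
The graph is \emph{$(k,k)$-stress free} if some placement has no non-zero
$(k,k)$-stress. The same is then true of every \emph{generic} placement,
that is, of every placement whose coordinates are algebraically
independent over $\mathbb{Q}$. A $(k,k)$-stress free graph with $n$
vertices, at least $k$ on each side, has at most $kn-k^2$ edges.

\begin{thm}[Kalai, Nevo and Novik, 2016,~\cite{knn}]
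Every bipartite planar graph is $(2,2)$-stress free.
\end{thm}

They conjectured that bipartite linklessly embeddable graphs are
$(3,3)$-stress free \cite[Conjecture~4.5]{knn}, and they showed that these
graphs are $(7,7)$-stress free. For bipartite graphs, being $(k,k)$-stress
free is the same as being $k$-acyclic in the sense of Kalai~\cite{kalai},
so Nevo's exterior version of Theorem~\ref{th:nag}~\cite{nevo} lowers
$(7,7)$ to $(4,4)$. The conjecture predicts a bound of $3n-9$ on the
number of edges, and this consequence is known in a sharper form.

\begin{thm}[McCarty and Thomas, 2019,~\cite{mt}]\label{th:mt}
A bipartite linklessly embeddable graph on $n\ge5$ vertices, other than
$K_{3,n-3}$, has at most $3n-10$ edges.
\end{thm}

However, a graph with few edges may carry a stress. For instance, glue two
copies of $K_{4,4}$ along an edge and delete this edge. The resulting
graph has $14$ vertices and only $30$ edges, and it is not $(3,3)$-stress
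free. We prove the conjecture itself.

\begin{thm}\label{th:main}
Every bipartite linklessly embeddable graph is $(3,3)$-stress free.
\end{thm}

The value $3$ is optimal, as $K_{3,3}$ is not $(2,2)$-stress free.

Our strategy comes from the proof of Theorem~\ref{th:nag} in~\cite{ag},
which builds on~\cite{nevo}. There, Whiteley's vertex splitting
lemma~\cite{whiteley} allows one to contract any edge that lies in few
triangles. When no such edge is left, the surroundings of a vertex of
small degree, together with the choice of a smallest component, yield the
forbidden minor. Here $4$-cycles take the place of triangles, and we
contract paths and stars in order to remain bipartite. Common neighbors
around a vertex of small degree, and the exclusion of $K_{3,3}$, also play
a role in the proof of Theorem~\ref{th:mt}. The difference is that a
counting argument may pass to any bipartite minor with enough edges,
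whereas we must keep a stress. This gives much less information at small
cuts and at vertices of degree $5$, and most of our work concerns these
two situations.

Theorem~\ref{th:main} is proved in Sections~\ref{sec:red}
to~\ref{sec:five}. In Section~\ref{sec:rigid} we deduce that the dimension
$4$ in Nevo's result on linklessly embeddable graphs drops to $3$ in the
bipartite case. Section~\ref{sec:matrix} gives applications to matrix
completion and to balanced shifting.

\section{Proof of Theorem~\ref{th:main}: reductions that keep a stress}
\label{sec:red}

Until the end of Section~\ref{sec:five}, a \emph{stress} is a
$(3,3)$-stress, and a bipartite graph is \emph{dependent} if it is not
$(3,3)$-stress free. Thus a dependent graph has a non-zero stress for every
placement, and a non-zero stress for one generic placement shows that a
graph is dependent. For a vertex set $X$, we write $N(X)$ for the set of
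vertices outside $X$ with a neighbor in $X$, and we call $X$
\emph{connected} if it induces a connected graph.

The first lemma consists of the deletion and contraction lemmas
of~\cite{knn}. We include the short proof.

\begin{lem}\label{lem:knn}
Let $F$ be a dependent bipartite graph.
\begin{itemize}
\item[(a)] Deleting a vertex of degree at most $3$ leaves a dependent graph.
\item[(b)] Identifying two vertices $x,y$ of the same side that have at
most $3$ common neighbors, and merging parallel edges, leaves a dependent
graph.
\end{itemize}
\end{lem}

\begin{proof}
Three generic vectors are linearly independent. So, for a generic
placement, a stress vanishes on the edges at a vertex of degree at most
$3$. This gives (a).

For (b), place the new graph generically, and give both $x$ and $y$ the
vector of the identified vertex. Let $\omega$ be a non-zero stress of $F$
for this placement. Adding the values of $\omega$ on merged edges gives a
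stress of the new graph. If this stress were zero, $\omega$ would be
supported on the edges from $x$ and $y$ to their common neighbors.
Equilibrium at $x$ and at $y$ would then force $\omega=0$.
\end{proof}

Suppose that Theorem~\ref{th:main} fails, and let $G=(V,E)$ be a
counterexample with $|V|+|E|$ minimum. Denote its sides by $A$ and $B$;
they play symmetric roles. No bipartite proper minor of $G$ is dependent.
Fix a generic placement $p$ and a non-zero stress $\omega$. By minimality,
$\omega$ is non-zero on every edge.

\begin{lem}\label{lem:deg}
The minimum degree of $G$ is $4$ or $5$.
\end{lem}

\begin{proof}
It is at least $4$ by Lemma~\ref{lem:knn}(a). For any function
$\eta:E\to\R$, put $L_v(\eta)=\sum_{u\in N(v)}\eta(uv)p(u)$. Then
\[ \sum_{a\in A}p(a)\otimes L_a(\eta)=\sum_{b\in B}L_b(\eta)\otimes p(b). \]
These are nine relations among the $3|V|$ equilibrium equations, and they
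are independent because $p(A)$ spans $\R^3$. So the system has rank at
most $3|V|-9$. Its solution space has dimension $1$, since no non-zero
stress vanishes on an edge. Hence $|E|\le3|V|-8$.
\end{proof}

Given a vertex $v$ with neighbors $a_1,\dots,a_d$, put
$N_i=N(a_i)\setminus\{v\}$. A pair of indices $ij$ is \emph{heavy} if
$|N_i\cap N_j|\ge3$, that is, if the path $a_iva_j$ lies in at least three
$4$-cycles. Otherwise it is \emph{light}.

\begin{lem}\label{lem:heavy}
Let $v$ be a vertex of degree $d$.
\begin{itemize}
\item[(a)] If $d=4$, then every pair is heavy.
\item[(b)] If $d=5$, the pair $ij$ is light and $k\notin\{i,j\}$, then
$|N_k\cap(N_i\cup N_j)|\ge3$.
\end{itemize}
\end{lem}

\begin{proof}
If $ij$ is light, Lemma~\ref{lem:knn}(b) allows us to identify $a_i$ and
$a_j$. If (b) fails, it then allows us to identify the new vertex with
$a_k$. So if (a) or (b) fails, we can bring the degree of $v$ down to $3$
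and delete $v$, and the graph remains dependent. This graph is a proper
minor of $G$: contract the edges from $v$ to the identified vertices, and
delete the other edges at $v$.
\end{proof}

The next lemma is a variant of the gluing lemma of~\cite{knn}. For
$S\subseteq V$, let $K(S)$ be the set of all pairs $ab$ with
$a\in S\cap A$ and $b\in S\cap B$.

\begin{lem}\label{lem:glue}
Let $V$ be the disjoint union of $Y$, $S$ and $Z$, where $Y$ and $Z$ are
non-empty and no edge joins them. If $S$ has at most three vertices on
each side, then $(G-Y)+K(S)$ is dependent. In particular, it is not a
minor of $G$.
\end{lem}

\begin{proof}
For $s\in S$, put $f(s)=\sum_{y\in N(s)\cap Y}\omega(sy)p(y)$. Let $M$ be
the sum of $\omega(ab)\,p(a)\otimes p(b)$ over the edges $ab$ that meet
$Y$, where $a\in A$ and $b\in B$. Group the terms according to $a$, or
according to $b$. Equilibrium at the vertices of $Y$ gives
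\begin{equation}\label{eq:moment}
\sum_{a\in S\cap A}p(a)\otimes f(a)=M=\sum_{b\in S\cap B}f(b)\otimes p(b).
\end{equation}
So $M$ belongs to the tensor product of the spans of $p(S\cap A)$ and
$p(S\cap B)$. Write $M=\sum_{ab\in K(S)}\gamma(ab)\,p(a)\otimes p(b)$.
Each of the families $p(S\cap A)$ and $p(S\cap B)$ is linearly
independent, so~\eqref{eq:moment} yields $f(a)=\sum_b\gamma(ab)p(b)$ and
$f(b)=\sum_a\gamma(ab)p(a)$. Therefore, adding $\gamma$ to the restriction
of $\omega$ to $G-Y$ gives a stress of $(G-Y)+K(S)$. It is non-zero on the
edges that meet $Z$.
\end{proof}

\begin{lem}\label{lem:k33}
The graph $G$ has no $K_{3,3}$ subgraph.
\end{lem}

\begin{proof}
Let $S$ be the vertex set of such a subgraph. By Lemma~\ref{lem:deg},
every vertex of $S$ has a neighbor outside $S$. By Lemma~\ref{lem:glue},
$G-S$ is connected. Contracting it gives $K_{3,3,1}$.
\end{proof}

\section{Proof of Theorem~\ref{th:main}: cuts of size at most $4$}
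\label{sec:cuts}

A \emph{cut} is a set $S$ of vertices such that $G-S$ is disconnected. In
this section we show that the only cuts of size at most $4$ are the
neighborhoods of the vertices of degree $4$.

\begin{lem}\label{lem:oneside}
Every cut of size at most $4$ consists of four vertices of the same side.
\end{lem}

\begin{proof}
It suffices to treat an inclusion-minimal cut $S$, so that $N(Y)=S$ for
each component $Y$ of $G-S$. Suppose that $S$ has at most three vertices
on each side. If some side contains at most one vertex of $S$, contract a
component $Y$ onto this vertex, or delete $Y$ if there is no such vertex.
This gives $(G-Y)+K(S)$, contrary to Lemma~\ref{lem:glue}. Hence $G$ is
$4$-connected, and $S=\{a,a',b,b'\}$ with $a,a'\in A$ and $b,b'\in B$.

Let $Y$ and $Z$ be two components of $G-S$. By Lemma~\ref{lem:glue}, the
graph $G[Y\cup S]+K(S)$ is dependent. Identifying $a$ and $a'$ in it gives
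a proper minor of $G$, as one sees by contracting $Z\cup\{a,a'\}$. By
Lemma~\ref{lem:knn}(b), the vertices $a$ and $a'$ thus have two common
neighbors $y,y'\in Y$. Since $G-\{a,a'\}$ is $2$-connected, it has two
disjoint paths from $\{y,y'\}$ to $\{b,b'\}$, and they lie in
$Y\cup\{b,b'\}$. Contracting them onto $b$ and $b'$ shows that
$(G-Y)+K(S)$ is a minor of $G$, contrary to Lemma~\ref{lem:glue}.
\end{proof}

Lemma~\ref{lem:glue} does not apply to four vertices of the same side. For
such a cut, we use the fact that the vectors of the other side can be
transformed separately in each component.

\begin{lem}\label{lem:two}
Let $T$ be a cut of size $4$, and let $Y$ be a component of $G-T$ with
$|Y|\ge2$. Then any two vertices of $T$ have at least two common neighbors
in $Y$.
\end{lem}

\begin{proof}
Say $T=\{a_1,\dots,a_4\}\subseteq A$, and put $Z=V\setminus(Y\cup T)$. Up
to scaling, there is a unique non-trivial relation
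$\sum_i\lambda_ip(a_i)=0$. Let $X\in\{Y,Z\}$, and let $\eta$ be a function
on the edges meeting $X$ that is in equilibrium at every vertex of $X$.
Put $f(a_i)=\sum_{x\in N(a_i)\cap X}\eta(a_ix)p(x)$. The computation
of~\eqref{eq:moment} gives $\sum_ip(a_i)\otimes f(a_i)=0$. So there is a
vector $w\in\R^3$ with
\[ f(a_i)=\lambda_iw \qquad (1\le i\le4). \]
If $w=0$, then $\eta$ is a stress of the proper subgraph $G[X\cup T]$, and
thus $\eta=0$. Let $W_X$ be the subspace formed by the vectors $w$ that
arise in this way.

We claim that $\dim W_Y+\dim W_Z\ge4$. Otherwise some invertible linear
map $g$ satisfies $g(W_Y)\cap W_Z=\{0\}$. Replace $p(b)$ by $g(p(b))$ for
every $b\in Y\cap B$. As $T\subseteq A$, this does not change which
functions are in equilibrium on $Y$ or on $Z$, and it turns $W_Y$ into
$g(W_Y)$. A stress of $G$ for the new placement gives opposite vectors in
$g(W_Y)$ and $W_Z$. Both are zero, so the stress is zero. This is
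impossible since $G$ is dependent.

Suppose that $W_Z=\R^3$. Add to $G[Z\cup T]$ a vertex $u$ with
neighborhood $T$ and with a generic vector $p(u)$. Take $\eta$ with
$w=p(u)$, and give the edge $ua_i$ the value $-\lambda_i$. This is a
non-zero stress of the proper minor of $G$ obtained by contracting $Y$, a
contradiction.

Hence $\dim W_Y\ge2$. Add to $G[Y\cup T]$ two vertices $u,u'$ with
neighborhood $T$ and with generic vectors. Some non-zero $w\in W_Y$ has
the form $\alpha p(u)+\alpha'p(u')$. The values $-\alpha\lambda_i$ on
$ua_i$ and $-\alpha'\lambda_i$ on $u'a_i$ then show that the new graph is
dependent. If $a_i$ and $a_j$ have at most one common neighbor in $Y$,
Lemma~\ref{lem:knn} allows us to identify them and then to delete $u$ and
$u'$. The resulting dependent graph is a proper minor of $G$, because
$a_i$ and $a_j$ are joined by a path through $Z$. This is a contradiction.
\end{proof}

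Given a set $T$ of four vertices, a connected set $X\subseteq V\setminus T$
is \emph{full} if $T\subseteq N(X)$, and \emph{nearly full} if
$|T\cap N(X)|\ge3$. Since $G$ has no $K_{4,4}^-$-minor,
\begin{equation}\label{eq:star}
\text{there are no four disjoint nearly full sets of which three are full.}
\end{equation}
We will often use that disjoint connected subsets of a connected set can
be enlarged to a partition of this set into connected parts.

\begin{lem}\label{lem:cuts}
If $T$ is a cut of size $4$, then $G-T$ has exactly two components, and
one of them is a single vertex. Moreover, distinct vertices of degree $4$
have distinct neighborhoods.
\end{lem}

\begin{proof}
Write $T=\{a_1,\dots,a_4\}$. All components of $G-T$ are full. We first
show that a component $Y$ with $|Y|\ge2$ splits into a full set and a
nearly full set. By Lemma~\ref{lem:two}, $a_1$ and $a_2$ have two common
neighbors in $Y$, and these are joined to $\{a_3,a_4\}$ by two disjoint
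paths of $G-\{a_1,a_2\}$. Remove $a_3$ and $a_4$ from the paths, and
enlarge what remains to a partition of $Y$ into two connected sets. Both
are nearly full, and a part containing a common neighbor of $a_3$ and
$a_4$ is full.

Some component has at least two vertices, as otherwise $G$ would contain
$K_{4,4}$ by Lemma~\ref{lem:deg}. So by~\eqref{eq:star} there are exactly
two components, at most one of which is a single vertex. This also proves
the last statement of the lemma.

Suppose now that for some cut $T$ of size $4$ both components $Y$ and $Z$
have at least two vertices. Choose $T$ and $Y$ with $|Y|$ minimum, and say
$T\subseteq A$. Since $Z$ splits as above, $Y$ does not contain two
disjoint full sets. Let $U$ be the set of common neighbors of $a_1,a_2$ in
$Y$, and $U'$ that of $a_3,a_4$. Each has at least two elements. A path
from $U$ to $U'$ in $G[Y]$ is full, so by Menger's theorem some vertex
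$s\in Y$ meets all these paths.

If a component $C$ of $G[Y]-s$ is not full, then $N(C)$ is a cut of size
at most $4$ that separates $C$ from $Z$. By Lemma~\ref{lem:oneside} and
the choice of $Y$, we then have $s\in A$, and $C$ is a single vertex
adjacent to $s$ and to three vertices of $T$.

At most one component of $G[Y]-s$ is full, and it misses $U$ or $U'$. By
symmetry, assume that no full component meets $U$. Then $s\in A$, and $U$
consists of two vertices $x,y$ with neighborhoods $\{s,a_1,a_2,a_3\}$ and
$\{s,a_1,a_2,a_4\}$. The set $\{s,x,y\}$ is full, so no component of
$G[Y]-s$ is full. Thus the neighbors of $s$ have degree $4$, and their
neighborhoods are distinct subsets of $T\cup\{s\}$. In particular $s$ and
$a_1$ have at most three common neighbors, $x$ included. This contradicts
Lemma~\ref{lem:heavy}(a) at the vertex $x$.
\end{proof}

\section{Proof of Theorem~\ref{th:main}: the case of two disjoint heavy
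pairs}\label{sec:pairs}

Let $v$ be a vertex of minimum degree $d\in\{4,5\}$, say $v\in B$. Its
neighbors are $a_1,\dots,a_d$, numbered arbitrarily, and the sets $N_i$
are as in Section~\ref{sec:red}. If $d=5$, then $G$ is $5$-connected by
Lemmas~\ref{lem:oneside} and~\ref{lem:cuts}. Put
\[ T=\{a_1,a_2,a_3,a_4\},\quad H=G-T-v,\quad U=N_1\cap N_2,\quad
U'=N_3\cap N_4 . \]
The graph $H$ is connected. This follows from Lemma~\ref{lem:cuts} if
$d=4$; if $d=5$, then $v$ is a leaf of the connected graph $G-T$. Fullness
refers to $T$. As $\{v\}$ is full, \eqref{eq:star} gives:
\begin{equation}\label{eq:starH}
\text{$H$ has no three disjoint nearly full sets of which two are full.}
\end{equation}
We begin with two consequences of Section~\ref{sec:cuts}.

\begin{lem}\label{lem:small}
Let $Y\subseteq V(H)$ be such that $|N(Y)|\le4$ and $N(Y)$ contains some
but not all vertices of $T$. Then $d=4$, the set $Y$ is a single vertex,
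and $N(Y)$ consists of four vertices of $A$.
\end{lem}

\begin{proof}
The set $N(Y)$ separates $Y$ from some $a_k$. By Lemma~\ref{lem:oneside},
it consists of four vertices of $A$. So $v$ and $a_k$ lie in the same
component of $G-N(Y)$. By Lemma~\ref{lem:cuts}, the only other component
is a single vertex.
\end{proof}

\begin{lem}\label{lem:fan}
Suppose that $12$ is heavy. There are no sets $Y\subseteq V(H)$ and
$X\ne\{a_3,a_4\}$ with $|X|\le2$, $U\subseteq X\cup Y$ and
$N(Y)\subseteq X\cup\{a_1,a_2\}$.
\end{lem}

\begin{proof}
Such a set $Y$ would meet $U$, so $a_1\in N(Y)$, while one of $a_3,a_4$ is
not in $N(Y)$. By Lemma~\ref{lem:small}, $|Y|=1$ and $X\subseteq A$. As
$U\subseteq B$, we would get $U\subseteq Y$, although $|U|\ge3$.
\end{proof}

We need the following strengthening of Menger's theorem, due to
Perfect~\cite{perfect}. Fix a vertex set $Q$ in a graph, and call a vertex
set $I$ \emph{linked} if there are $|I|$ disjoint paths from $Q$ whose
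last vertices form $I$. If $I$ and $J$ are linked and $|I|<|J|$, then
$I\cup\{x\}$ is linked for some $x\in J\setminus I$. Paths may consist of
a single vertex.

\begin{lem}\label{lem:cutvertex}
If $12$ is heavy, then some vertex of $H$ meets all paths from $U$ to $U'$
in $H$.
\end{lem}

\begin{proof}
Otherwise $H$ has two disjoint paths from $U$ to $U'$. Suppose that it
also has three disjoint paths from $U$ to $N_3\cup N_4$. By Perfect's
theorem, these can be chosen so that two of them end in $U'$. These two
are full and the third is nearly full, contrary to~\eqref{eq:starH}.

So a set $X$ of at most two vertices meets all paths from $U$ to
$N_3\cup N_4$ in $H$. Let $Y$ be the union of the components of $H-X$ that
meet $U$. It is disjoint from $N_3\cup N_4$. By Lemma~\ref{lem:fan}, we
have $v\in N(Y)$, which means that $d=5$ and $a_5\in Y$. All neighbors of
$a_5$ in $N_3\cup N_4$ then belong to $X$, so $34$ is heavy by
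Lemma~\ref{lem:heavy}(b). We may therefore exchange the roles of $12$ and
$34$. This gives a set $X'$ of at most two vertices, and a union $Y'$ of
components of $H-X'$, such that $U'\subseteq X'\cup Y'$,
$Y'\cap(N_1\cup N_2)=\emptyset$ and $a_5\in Y'$.

The two sets $X_0=(X\setminus Y')\cup(X'\cap Y)$ and
$(X'\setminus Y)\cup(X\cap Y')$ have total size at most
$|X|+|X'|\le4$. By symmetry, assume that $|X_0|\le2$. Put
$Y_0=Y\setminus(X'\cup Y')$. The vertices of $U$, and the neighbors of
$Y_0$ in $H$, all lie in $(X\cup Y)\setminus Y'\subseteq X_0\cup Y_0$.
Since $a_5\notin Y_0$, we get $N(Y_0)\subseteq X_0\cup\{a_1,a_2\}$. This
contradicts Lemma~\ref{lem:fan}.
\end{proof}

The following lemma is the main step of the proof.

\begin{lem}\label{lem:side}
Suppose that $12$ is heavy, that $|U'|\ge2$, and that $s\in V(H)$ meets
all paths from $U$ to $U'$ in $H$. Then $d=5$, and $a_5$ lies in a
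component of $H-s$ that meets $U$.
\end{lem}

\begin{proof}
Let $Y$ be the union of the components of $H-s$ that meet $U$, and let
$Y'$ be the union of those that meet $U'$. They are non-empty and
disjoint. Suppose that the conclusion fails, so that $v\notin N(Y)$. Among
the vertices $s$ for which it fails, choose one with $|Y'|$ minimum.

\medskip\noindent\emph{Step 1: the components of $H-s$.}
Each component $C$ satisfies $N(C)\subseteq T\cup\{s,v\}$. If $d=5$, then
by $5$-connectivity either $C$ is full, or $a_5\in C$ and $N(C)$ consists
of $s$, $v$ and three vertices of $T$. If $d=4$, then by $4$-connectivity
and Lemma~\ref{lem:small} either $C$ is full, or $s\in A$ and $C$ is a
single vertex adjacent to $s$ and to three vertices of $T$. In all cases
$C$ is nearly full.

If $d=5$, all components in $Y$ are full. If $d=4$, at least one of them
is: otherwise $s\notin U$, and the vertices of $U$, of which there are at
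least three, would each have neighborhood $\{s,a_1,a_2,a_3\}$ or
$\{s,a_1,a_2,a_4\}$, contrary to Lemma~\ref{lem:cuts}. For $d=4$ the same
holds for $Y'$, since $34$ is heavy. It now follows from~\eqref{eq:starH}
that $Y$ and $Y'$ are single components and that $Y$ is full. Moreover,
$Y'$ is full unless $d=5$ and $a_5\in Y'$. Both are adjacent to $s$,
because $H$ is connected.

\medskip\noindent\emph{Step 2: splitting $Y\cup\{s\}$.}
The graph $G[Y\cup\{a_3,a_4,s\}]$ has three disjoint paths from $U$ to
$\{a_3,a_4,s\}$. Otherwise a set $X$ of at most two vertices meets all
such paths, and $X\ne\{a_3,a_4\}$ as $Y\cup\{s\}$ is connected. Then $X$
and the set of vertices reachable from $U$ in this graph while avoiding
$X$ contradict Lemma~\ref{lem:fan}.

Remove $a_3$ and $a_4$ from the three paths, and enlarge what remains to a
partition of $Y\cup\{s\}$ into connected sets $D_0,D_3,D_4$. Each of them
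meets $U$, and
\[ s\in D_0,\qquad D_3\cap N_3\ne\emptyset,\qquad D_4\cap N_4\ne\emptyset. \]

Next, $H[Y'\cup\{s\}]$ has two disjoint paths from $U'$ to
$N_1\cup N_2\cup\{s\}$. Indeed, suppose that a vertex $r$ meets all such
paths. The vertices reachable from $U'$ in this graph while avoiding $r$
form a non-empty subset of $Y'$ whose neighborhood lies in
$\{a_3,a_4,r,v\}$. As $v\in B$, this contradicts Lemma~\ref{lem:small}. By
Perfect's theorem, we may assume that one of the two paths ends in $s$.
Its union with $D_0$ is full, and the other path is a nearly full subset
of $Y'$. So by~\eqref{eq:starH}, $D_3\cup D_4$ contains no full set. Hence
\begin{equation}\label{eq:pattern}
D_3\cap N_4=D_4\cap N_3=\emptyset,\qquad
\text{$D_0$ is adjacent to both $D_3$ and $D_4$,}
\end{equation}
where the last assertion holds because $Y\cup\{s\}$ is connected and $D_3$
is not adjacent to $D_4$.

\medskip\noindent\emph{Step 3: the case where $Y'$ is full.}
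The graph $H[Y\cup\{s\}]$ has no two disjoint paths from $U$ to $N_3$.
Otherwise we could enlarge them to a partition of $Y\cup\{s\}$ into two
nearly full sets. One of these would be adjacent to $a_4$, hence full,
contrary to~\eqref{eq:starH}. So some vertex $r_3$ meets all such paths.
Since $D_3$ contains one of them, $r_3\in D_3$.

We claim that $r_3$ is the only vertex of $N_3$ in $Y\cup\{s\}$. Suppose
that a component $C$ of $H[Y\cup\{s\}]-r_3$ meets $N_3$. Then $C$ avoids
$U$. The sets $D_0$ and $D_4$ are connected, meet $U$ and avoid $r_3$, so
$C\subseteq D_3$. By~\eqref{eq:pattern},
$N(C)\subseteq\{a_1,a_2,a_3,r_3\}$. By Lemma~\ref{lem:small}, $C$ is a
single vertex adjacent to all four of these vertices. So $C$ meets $U$, a
contradiction. This proves the claim. Likewise, $Y\cup\{s\}$ contains
exactly one vertex $r_4$ of $N_4$, and $r_4\in D_4$.

Put $R=Y\setminus\{r_3,r_4\}$ and $S=\{a_1,a_2,r_3,r_4,s\}$. The set $R$
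is non-empty, because $Y$ is connected and $r_3,r_4\in B$. We have
$N(R)\subseteq S$ and $v\notin R\cup S$, and $S$ has at most three
vertices on each side. Contract $D_0$, $D_3$ and $D_4$ onto $s$, $r_3$ and
$r_4$. These three vertices become adjacent to $a_1$ and $a_2$, and
by~\eqref{eq:pattern} the vertex $s$ becomes adjacent to $r_3$ and $r_4$.
Whichever side contains $s$, the graph $(G-R)+K(S)$ is thus a minor of
$G$. This contradicts Lemma~\ref{lem:glue}.

\medskip\noindent\emph{Step 4: the case where $Y'$ is not full.}
Here $d=5$, $a_5\in Y'$, and $N(Y')=\{a_k,a_3,a_4,s,v\}$ for some
$k\in\{1,2\}$. If $s\in B$, contracting $Y'$ onto $s$ contradicts
Lemma~\ref{lem:glue}. So $s\in A$ and $U'\subseteq Y'$.

Suppose that a vertex $r\in Y'$ meets all paths from $U'$ to $N(s)\cap Y'$
in $H[Y']$. Then $r$ meets all paths from $U$ to $U'$ in $H$. Each
component of $H-r$ that meets $U'$ lies in $Y'\setminus\{r\}$, and its
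neighborhood lies in $\{a_k,a_3,a_4,r,v\}$. By $5$-connectivity it is
adjacent to $v$, so it contains $a_5$. The conclusion of the lemma
therefore fails for $r$ as well, contrary to the minimality of $|Y'|$.

By Menger's theorem, $Y'$ can thus be partitioned into two connected sets
$P$ and $P'$, each adjacent to $a_3$, $a_4$ and $s$. Say $a_5\in P$. The
connected sets
\[ \{a_1\},\ \{a_2\},\ P \qquad\text{and}\qquad
   \{v\},\ D_0,\ D_4\cup\{a_4\} \]
are the branch sets of the two sides of a $K_{3,3}$-minor. The connected
set $D_3\cup\{a_3\}\cup P'$ is disjoint from them and adjacent to all six.
So $G$ has a $K_{3,3,1}$-minor, a contradiction.
\end{proof}

\begin{cor}\label{cor:disjoint}
No two heavy pairs at $v$ are disjoint. In particular, $d=5$.
\end{cor}

\begin{proof}
Suppose that $12$ and $34$ are heavy, and take $s$ as in
Lemma~\ref{lem:cutvertex}. Applying Lemma~\ref{lem:side} to both pairs
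shows that a component of $H-s$ meets both $U$ and $U'$, which is
impossible. The last assertion follows from Lemma~\ref{lem:heavy}(a).
\end{proof}

\section{Proof of Theorem~\ref{th:main}: the remaining vertices of degree
$5$}\label{sec:five}

From now on $d=5$ and $G$ is $5$-connected. We reach the final
contradiction through the following form of the theorem of
Sachs~\cite{sachs} and of Conway and Gordon~\cite{cg}. Path systems of
this kind are studied in~\cite{kpr}.

\begin{lem}\label{lem:scheme}
There is no family of paths $P_{ij}$ from $a_i$ to $a_j$ in $G-v$, for
$1\le i<j\le5$, such that $P_{ij}$ and $P_{kl}$ are disjoint whenever the
pairs $ij$ and $kl$ are disjoint.
\end{lem}

\begin{proof}
Embed $G$ linklessly. Such paths, together with the edges at $v$, would
define a piecewise linear map from $K_6$ to $\R^3$ under which disjoint
triangles have disjoint images. Each image is a closed walk of $G$, and as
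a $1$-cycle it is a sum of cycles contained in that walk. So the images of
two disjoint triangles have linking number zero. A sufficiently small
perturbation turns the map into an embedding without changing these
linking numbers. But every embedding of $K_6$ has two disjoint triangles
with odd linking number~\cite{sachs,cg}.
\end{proof}

For distinct indices $i,j,k$, we have
\begin{equation}\label{eq:cover}
\text{if $N_i\cap N_j\subseteq N_k$, then $ik$ or $jk$ is heavy.}
\end{equation}
Indeed, in this case $N_j\cap(N_i\cup N_k)=N_j\cap N_k$, and
Lemma~\ref{lem:heavy}(b) applies if $ik$ is light.

\begin{lem}\label{lem:empty}
Two of the sets $N_1,\dots,N_5$ are disjoint.
\end{lem}

\begin{proof}
Suppose not. By Lemma~\ref{lem:k33}, at most one vertex other than $v$ has
four or more neighbors in $N(v)$. Call it $w$ if it exists. For each pair
$ij$, choose $x_{ij}\in N_i\cap N_j$, different from $w$ if possible.
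Lemma~\ref{lem:scheme}, applied to the paths $a_ix_{ij}a_j$, shows that
two disjoint pairs receive the same vertex. So we may assume that
$N_1\cap N_2=N_3\cap N_4=\{w\}$. By~\eqref{eq:cover}, each of the indices
$1,2,3,4$ lies in a heavy pair among $13,14,23,24$. Two of these heavy
pairs are then disjoint, contrary to Corollary~\ref{cor:disjoint}.
\end{proof}

Assume that $N_1\cap N_5=\emptyset$. By~\eqref{eq:cover}, for each
$k\in\{2,3,4\}$ one of the pairs $1k$ and $5k$ is heavy. By
Corollary~\ref{cor:disjoint}, we may assume that $12$, $13$ and $14$ are
heavy, and then all pairs within $\{2,3,4,5\}$ are light. By
Lemma~\ref{lem:heavy}(b) and~\eqref{eq:cover}, for distinct
$k,l,m\in\{2,3,4,5\}$ we have
\begin{equation}\label{eq:light}
|N_k\cap(N_l\cup N_m)|\ge3 \qquad\text{and}\qquad
N_k\cap N_l\not\subseteq N_m .
\end{equation}
Hence each of the sets $N_2\cap N_3$, $N_2\cap N_4$ and $N_3\cap N_4$ has
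one or two elements, and at most one of them has a single element. Let $X$
be this singleton if there is one, and let $X=\emptyset$ otherwise. The
set $J=\{a_5\}\cup N_5$ is a nearly full subset of $V(H)$.

\begin{lem}\label{lem:last}
There is a path from $a_5$ to $N_1$ in $H$ that avoids at least one vertex
of each of the sets $N_2\cap N_3$, $N_2\cap N_4$ and $N_3\cap N_4$.
\end{lem}

\begin{proof}
Let $\{k,l,m\}=\{2,3,4\}$ with $|N_l\cap N_m|=2$. Apply
Lemmas~\ref{lem:cutvertex} and~\ref{lem:side} to the pairs $1k$ and $lm$;
the set $T$ and the graph $H$ do not depend on $k$. We obtain a vertex
$s_k\ne a_5$ that meets all paths from $N_1\cap N_k$ to $N_l\cap N_m$ in
$H$, and such that the component of $H-s_k$ containing $a_5$ meets
$N_1\cap N_k$. Let $C_k$ be a component of $H-s_k$ that meets
$N_l\cap N_m$. It does not contain $a_5$, so it is disjoint from $J$, and
it is full by $5$-connectivity.

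By~\eqref{eq:starH}, any two of the sets $C_k,C_l$ so defined intersect.
If $s_l\in C_k$ and $s_k\in C_l$, then $C_k\cup C_l$ has no neighbor in
$H$. This is impossible, as $H$ is connected and contains $a_5$. So,
say, $s_l\notin C_k$, and then $C_k\subseteq C_l$. The sets $C_k$ thus
form a chain, and we may assume that $C=C_2$ is the largest. The set
$C\cup X$ meets each of the three sets in the statement. Let $R$ be the
component of $H-(C\cup X)$ containing $a_5$. It suffices to show that $R$
meets $N_1$, so suppose that it does not.

If $s_2\notin R$, then $R$ has no neighbor in $C$, and
$N(R)\subseteq\{a_2,a_3,a_4,v\}\cup X$. By $5$-connectivity, $X$ is a
singleton and equality holds. Since $X\subseteq B$, contracting $R$ onto
the vertex of $X$ contradicts Lemma~\ref{lem:glue}.

If $s_2\in R$, choose $u\in(N_1\cap N_2)\setminus X$. This vertex lies
neither in $C$ nor in $R$. Its component $R'$ in $H-(C\cup X)$ contains
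neither $s_2$ nor $a_5$. Hence $N(R')\subseteq T\cup X$, and $R'$ is full
by $5$-connectivity. As $J\subseteq R\cup X$, the sets $C$, $R'$ and $J$
are disjoint. This contradicts~\eqref{eq:starH}.
\end{proof}

Extend the path of Lemma~\ref{lem:last} by one edge to a path $P_{15}$
from $a_5$ to $a_1$. Choose vertices $x_{lm}\in N_l\cap N_m$ outside
$P_{15}$, for $lm\in\{23,24,34\}$. For each $k\in\{2,3,4\}$, let $lm$ be
the complementary pair in $\{2,3,4\}$. Since $1k$ is heavy, and
by~\eqref{eq:light}, we can choose
\[ x_{1k}\in(N_1\cap N_k)\setminus\{x_{lm}\},\qquad
   x_{k5}\in(N_k\cap N_5)\setminus N_l . \]
Then $x_{lm}$ differs from both $x_{1k}$ and $x_{k5}$. Also
$x_{1k}\ne x_{l5}$, because $N_1\cap N_5=\emptyset$. So $P_{15}$ and the
nine paths $a_ix_{ij}a_j$ contradict Lemma~\ref{lem:scheme}.
Theorem~\ref{th:main} is proved.

\section{Application to stress freeness in $\R^3$}\label{sec:rigid}

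For bipartite graphs, independence in Kalai's hyperconnectivity matroid is
known to imply independence in the rigidity matroid of the same dimension;
see Crespo Ruiz and Santos~\cite{crs}. We give the short direct argument
in our case.

\begin{cor}\label{cor:rigid}
Every bipartite linklessly embeddable graph is generically $3$-stress free.
\end{cor}

\begin{proof}
By Theorem~\ref{th:main}, a generic placement $p$ has no non-zero
$(3,3)$-stress. Multiplying the vectors by non-zero scalars preserves this
property, so we may assume that $p(u)=(x_u,y_u,1)$ for all $u$. Put
$P(u)=(x_u,y_u,0)$ on one side and $P(u)=(x_u,y_u,1)$ on the other.
Suppose that $\sum_{u\in N(v)}\omega(uv)(P(u)-P(v))=0$ for all $v$. The
third coordinate gives $\sum_{u\in N(v)}\omega(uv)=0$, and the first two
then give $\sum_{u\in N(v)}\omega(uv)(x_u,y_u)=0$. So $\omega$ is a
$(3,3)$-stress for $p$, and $\omega=0$. The rigidity matrix thus has
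independent rows at $P$, and hence at every generic point.
\end{proof}

The dimension cannot be lowered, since $K_{3,4}$ is linklessly embeddable
and has more than $2\cdot7-3$ edges.

\section{Application to matrix completion and balanced shifting}
\label{sec:matrix}

The \emph{pattern} of a partially filled matrix is the bipartite graph on
its rows and columns whose edges are the filled entries. The link between
$(k,k)$-stresses and completions of rank $k$ goes back to Singer and
Cucuringu~\cite{sc}.

\begin{cor}
Let $G$ be a bipartite linklessly embeddable graph. A generic complex
partial matrix with pattern $G$ has a completion of rank at most $3$.
\end{cor}

\begin{proof}
Consider the polynomial map
$(\mathbb{C}^3)^{V(G)}\to\mathbb{C}^{E(G)}$ that sends $p$ to the family
$\bigl(p(a)^{\mathsf T}p(b)\bigr)_{ab\in E(G)}$. Its image is the set of
partial matrices that have a completion of rank at most $3$. At a real
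point $p$, the real linear dependencies among the rows of its Jacobian
matrix are exactly the $(3,3)$-stresses. By Theorem~\ref{th:main}, the
differential is surjective at some point. So the image contains a
non-empty Zariski open set.
\end{proof}

The conjecture of~\cite{knn} was phrased in terms of the balanced shifting
$G^b$ of $G$, computed for a $(3,3)$-admissible order; we refer
to~\cite{knn} for the definitions. It is shown there that $G$ is
$(3,3)$-stress free if and only if $G^b$ does not contain $K_{4,4}$. We
obtain the following.

\begin{cor}
If $G$ is bipartite and linklessly embeddable, then $G^b$ has no $K_{4,4}$
subgraph.
\end{cor}

One cannot replace $K_{4,4}$ by $K_{4,4}^-$ here. Balanced shifting is
monotone under adding edges, and it moves a complete bipartite graph onto
the first vertices of each side. So the disjoint union of $K_{3,4}$ and
$K_{4,3}$, which is linklessly embeddable, has a shifting that contains
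$K_{4,4}^-$.

\section{Conclusion}\label{sec:concl}

Our proof uses $K_{4,4}^-$, $K_{3,3,1}$ and $K_6$ as obstructions, and
none of them is itself a bipartite graph with a generic $(3,3)$-stress.
We suspect that the natural obstruction alone is enough.

\begin{conj}
Every bipartite graph with no $K_{4,4}$-minor is $(3,3)$-stress free.
\end{conj}

By a theorem of Lov\'asz and Schrijver~\cite{ls}, the linklessly
embeddable graphs are the graphs whose Colin de Verdi\`ere parameter
satisfies $\mu\le4$, and the planar graphs are those with $\mu\le3$. So
for $k\in\{2,3\}$, bipartite graphs with $\mu\le k+1$ are $(k,k)$-stress
free. Does this hold for $k=4$? A positive answer would give the bound
$4n-16$ on the number of edges that is conjectured in~\cite{mt} for
bipartite graphs with $\mu\le5$. Finally, we do not know whether
Corollary~\ref{cor:rigid} extends to all triangle-free linklessly
embeddable graphs.

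\end{document}
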